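# A Deterministic Gap-ETH-Tight Approximation Scheme for Low-Dimensional k-Means and k-Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed dimension $d\ge2$, we give a deterministic $(1+\varepsilon)$-approximation algorithm for $k$-means and $k$-median in $\mathbb R^d$ with running time
$$O(n\log n)+2^{O(1/\varepsilon^{d-1})}\,n .$$
Centers may have opening costs. The best previous algorithm is randomized and takes time $2^{\tilde O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$. Our exponent is optimal up to a constant factor under Gap-ETH, which settles a question of Cohen-Addad, Karthik, Saulpic and Schwiegelshohn. The term $n\log n$ is optimal for algebraic computation trees.

## 1. Introduction

Fix integers $d\ge2$ and $z\ge1$. All hidden constants depend only on $d$ and $z$. An instance consists of:

- nonempty multisets $X$ of *clients* and $F$ of *facilities* in $\mathbb R^d$, with $n=|X|+|F|$;
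- opening costs $w:F\to\mathbb R_{\ge0}$;
- an integer $k\ge1$.

A *solution* is a nonempty $S\subseteq F$ with $|S|\le k$. Its cost is
$$\operatorname{cost}(S)=w(S)+\sum_{x\in X}\operatorname{dist}(x,S)^z ,\qquad\text{where } w(S)=\sum_{f\in S}w(f).$$
Let $\mathrm{OPT}$ be the minimum cost. The case $z=2$ is the center-weighted $k$-means problem of [C]. With $w=0$ we get $k$-median ($z=1$) and $k$-means ($z=2$). With $z=1$ and $k=|F|$ we get facility location.

### Previous results

Approximation schemes for Euclidean $k$-median go back to [ARR, KR]. The first schemes for $k$-means with arbitrary $k$ used local search [FRS, CKM]. The running time for $k$-means then improved as follows.

| Reference | Running time | Type |
|---|---|---|
| Cohen-Addad [C], with opening costs | $nk(\log n)^{(d/\varepsilon)^{O(d)}}$ | randomized |
| Cohen-Addad, Feldmann, Saulpic [CFS] | $2^{(1/\varepsilon)^{O(d^2)}}n\log^5n+O(n\log^9n)$ | randomized |
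| Cohen-Addad, Karthik, Saulpic, Schwiegelshohn [CKSS] | $2^{\tilde O(1/\varepsilon^{d-1})}n\operatorname{polylog}n$ | randomized |
| **This paper**, with opening costs | $2^{O(1/\varepsilon^{d-1})}n+O(n\log n)$ | deterministic |

The $\tilde O$ hides powers of $\log(1/\varepsilon)$. The algorithm of [CKSS] uses $(\log(1/\varepsilon)/\varepsilon)^{d-1}$ portals per quadtree cell.

That paper also proves a lower bound. Under Gap-ETH, for every $d\ge2$ there is $c>0$ such that neither $k$-means nor $k$-median, with given candidate centers, has a $(1+\varepsilon)$-approximation scheme running in time $2^{c/\varepsilon^{d-1}}n^{O(1)}$. Its Question 1.1 asks whether time $2^{O(1/\varepsilon^{d-1})}n^{O(1)}$ can be achieved.

### New results

**Theorem 1.** There is a deterministic algorithm that, given an instance and $\varepsilon\in(0,1)$, returns a solution of cost at most $(1+\varepsilon)\mathrm{OPT}$ in time $O(n\log n)+2^{O(1/\varepsilon^{d-1})}n$.

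This answers the question of [CKSS]. It also removes the randomness and the polylogarithmic factor, and it handles opening costs and the bound $k$ together.

The dependence on $n$ is optimal for algebraic computation trees. With $F=X$, $w=0$ and $k=|X|-1$, we have $\mathrm{OPT}=0$ exactly when two clients coincide. Deciding this takes $\Omega(n\log n)$ steps [B].

**Corollary 2.** If centers may be placed anywhere in $\mathbb R^d$ at no opening cost, a $(1+\varepsilon)$-approximation can be computed deterministically in time $\varepsilon^{-O(1)}n\log n+2^{O(1/\varepsilon^{d-1})}n$.

We use the real RAM with arithmetic, comparisons, square roots and $z$-th roots. We also use the usual operations on integer words of $\Omega(\log n)$ bits that are long enough to address the memory. The floor function on reals is not needed.

### Idea and credits

We use a shifted quadtree without portals. Consider a client at distance about $r$ from its center. With probability $O(2^j\varepsilon)$, its neighborhood is cut by the grid of side $2^{-j}r/\varepsilon$. If this is the coarsest grid that cuts it, we allow relative error $\eta=2^{-3j/2}$. Two sums then converge.

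- The expected error is $\sum_jO(2^j\varepsilon)2^{-3j/2}=O(\varepsilon)$.
- A region of size $r$ needs only $O(\eta^{-(d-1)/2})$ centers to reach error $\eta$. The boundary of a cell of that grid meets $O((2^{-j}/\varepsilon)^{d-1})$ such regions. The product decreases geometrically in $j$, so the whole interface of a cell fits in $O(1/\varepsilon^{d-1})$ bits.

Several ingredients are adapted from earlier work.

- Moving badly cut clients and opening badly cut centers of a reference solution comes from [C, CFS, CKSS]. Our exchange step follows the swap analyses of [AGK, GT].
- The square-root bound on representatives is due to Dudley [D] and, for nearest neighbors, to Arya, Malamatos and Mount [AMM].
- Variable precision on cell boundaries is in the spirit of sparsity-sensitive patching for TSP [KNW].
- The deterministic shifts follow Chan [Ch1].
- The initial constant-factor approximation is a grid version of the algorithms of Mettu and Plaxton [MP], with the simplified values of [DS].

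We prove the versions that we need.

## 2. Setup

If $\varepsilon<1/n$ or $n$ is bounded by a constant, we try all subsets of $F$ in time $2^{O(1/\varepsilon)}$. So assume that $\varepsilon\ge1/n$ and that $n$ is large. The next two lemmas are proved in Sections 7 and 8.

**Lemma 3.** In $O(n\log n)$ time we can either find a solution of cost $0$, or reduce the task to finding a $(1+\varepsilon/2)$-approximation for a *normalized* instance. Normalized means that, for some power of four $\Delta=n^{O(1)}$:

- all points lie in $\{0,\dots,\Delta-1\}^d$, and facilities have distinct locations;
- opening costs are integers in $[0,\Delta]$;
- $\mathrm{OPT}\ge n$.

**Lemma 4.** For a normalized instance, we can compute in $O(n\log n)$ time a solution $L$ and an assignment $x\mapsto L(x)\in L$ with
$$w(L)+\sum_x\|x-L(x)\|^z=O(\mathrm{OPT}).$$

From now on the instance is normalized. Let $P$ be the set of locations of clients and facilities. We assume $|P|\ge2$, since otherwise the problem is trivial.

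### Shifted grids

Let $h\ge1$ be an integer such that $\delta=2^{-h}=\Theta(\varepsilon)$, with $\delta/\varepsilon$ sufficiently small. Put $D=2^h+1$ and $\Delta'=2^{h+d}\Delta$.

For a *shift* $J\in\{0,\dots,D-1\}$, the *cells* are the cubes
$$2^i\bigl(u+[0,1)^d\bigr)-\lfloor J\Delta'/D\rfloor(1,\dots,1),\qquad i\in\mathbb Z,\ u\in\mathbb Z^d .$$
Any two cells are nested or disjoint, and one cell of side $2\Delta'$ contains $P$. The algorithm tries all shifts. In the analysis, $J$ is uniformly random.

**Lemma 5.** Let $p,q\in\mathbb Z^d$, and let $\ell\in[1,\Delta']$ be a power of two. Then $p$ and $q$ lie in different cells of side $\ell$ with probability at most $d(\|p-q\|_\infty/\ell+\delta)$.

*Proof.* Since $p,q,\ell$ are integral, omitting the floor does not change the event. Since $\Delta'/\ell$ is coprime to $D$, the residue of $J\Delta'/D$ modulo $\ell$ is uniform on the $D$ multiples of $\ell/D$. At most $D|p_i-q_i|/\ell+1$ of these residues separate the points in coordinate $i$. ∎

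For a cell $Q$, let $\ell(Q)$ be its side. Let $Q^{(i)}$ be the cell of side $2^i\ell(Q)$ containing it, and let $bQ$ be the concentric half-open cube of side $b\,\ell(Q)$. Define
$$N(Q)=3Q\cap Q^{(h)} .$$
Then $Q\subseteq N(Q)\subseteq N(Q^{(1)})$.

For distinct $p,q\in P$, let $\sigma$ be the least power of two with $\sigma\ge\|p-q\|$. The pair $(p,q)$ is *bad* if $p$ and $q$ lie in different cells of side $\sigma/\delta$. All other pairs, including $(p,p)$, are *good*. By Lemma 5,
$$\Pr[(p,q)\text{ is bad}]\le2d\delta. \tag{1}$$

**Lemma 6.** Suppose $(p,q)$ and $(q,t)$ are good. Then $t\in N(Q)$ for every cell $Q\ni p$ with $\ell(Q)\ge\|p-q\|+\|q-t\|$.

*Proof.* We have $t\in3Q$ by the triangle inequality. As $\ell(Q)$ is a power of two, goodness puts $p,q,t$ in one cell of side $\ell(Q)/\delta$, namely $Q^{(h)}$. ∎

## 3. A sparse description of a solution

Fix a shift and a solution $T$. A cell $R$ is *terminal* if
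$$R\cap P\ne\emptyset,\qquad N(R)\cap T=\emptyset,\qquad N(R^{(1)})\cap T\neq\emptyset .$$
By monotonicity of $N$, every $p\in P\setminus T$ lies in exactly one terminal cell $R(p)$. Points of $T$ lie in none. In particular, terminal cells are pairwise disjoint.

Put $a=8d+1$. The *precision* $j(R)$ of any cell $R$ is the largest $j\in\{1,\dots,h\}$ with $aR\subseteq R^{(h+1-j)}$. If there is no such $j$, then $j(R)=0$. Precision does not depend on $T$.

Write $\operatorname{far}(A,B)=\sup\{\|p-q\|:p\in A,\ q\in B\}$.

**Lemma 7.** Let $R$ be terminal, with side $r$ and precision $j$. There is a nonempty set $\mathcal B(R)$ of $O(2^{3j(d-1)/4})$ cells of side $4^{-j}r$ such that:

1. each $B\in\mathcal B(R)$ meets $T$, is disjoint from $R$, and lies in $aR\cap R^{(h+1-j)}$;
2. every $y\in R$ satisfies $\min_{B\in\mathcal B(R)}\operatorname{far}(\{y\},B)\le\operatorname{dist}(y,T)+O(2^{-3j/2}r)$.

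*Proof.* Pick $t_0\in T\cap N(R^{(1)})$. Every $y\in R$ has $\|y-t_0\|_\infty<4r$, so $\operatorname{dist}(y,T)<4\sqrt d\,r$. Thus $aR$ contains $t_0$ and every point of $T$ nearest to $y$.

We will choose representatives in $T\cap aR\cap R^{(h+1-j)}$ and let $\mathcal B(R)$ consist of the cells of side $4^{-j}r$ containing them. Property 1 then holds because $aR$ is a union of cells of side $r$ and $R\cap T=\emptyset$.

If $j=0$, take the single representative $t_0$. Property 2 holds since $aR$ has diameter $O(r)$.

Let $j\ge1$ and $\eta=2^{-3j/2}$. Now $aR\subseteq R^{(h+1-j)}\subseteq R^{(h)}$, so $3R=N(R)$ contains no point of $T$. Choose a set $G$ of $O(\eta^{-(d-1)/2})$ points such that every point of the boundary of $2R$ is within $\sqrt\eta\,r$ of $G$. For each $g\in G$, take as a representative a point $t_g\in T\cap aR$ nearest to $g$.

Let $y\in R$, and let $t\in T$ be nearest to $y$. The segment $yt$ meets the boundary of $2R$ at a point $u$ with $\|u-y\|\ge r/2$ and $\|u-t\|\ge r/2$. Choose $g=u+e\in G$ with $\|e\|\le\sqrt\eta\,r$. For every nonzero vector $b$,
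$$\|b+e\|\le\|b\|+\frac{\langle b,e\rangle}{\|b\|}+\frac{\|e\|^2}{2\|b\|}.$$
Apply this to $b=u-y$ and to $b=u-t$. These vectors have opposite directions, so the linear terms cancel. Hence
$$\|y-t_g\|\le\|y-g\|+\|g-t\|\le\|y-t\|+2\eta r .$$
The cell chosen around $t_g$ has diameter at most $\sqrt d\,\eta r$. This gives property 2. ∎

Fix such sets $\mathcal B(R)$. A *link* is a pair $(R,B)$ with $R$ terminal and $B\in\mathcal B(R)$.

For a point $p$ in a cell $Q$, let $Q[p]$ be the cell of side $\delta\,\ell(Q)$ containing $p$. Define the *estimated distance* by $\hat d(p,T)=0$ for $p\in T$, and otherwise by
$$\hat d(p,T)=\min_{B\in\mathcal B(R)}\operatorname{far}(R[p],B),\qquad R=R(p).$$
Let $r$ and $j$ be the side and precision of $R(p)$. By Lemma 7, there is a constant $c_1\ge1$ such that
$$\hat d(p,T)\le c_1r, \tag{2}$$
$$\hat d(p,T)\le\operatorname{dist}(p,T)+c_1(2^{-3j/2}+\delta)\,r. \tag{3}$$

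## 4. Some solution has small estimated cost

Put $\alpha_x=\|x-L(x)\|$. For each shift we modify the clients as follows.

- If $(x,L(x))$ is good, set $\tilde x=x$ and $\omega_x=1$.
- Otherwise *move* $x$: set $\tilde x=L(x)$ and $\omega_x=2^z$.

Let $\Pi=2^z\sum_{x\text{ moved}}\alpha_x^z$. By the triangle inequality, every solution $S'$ satisfies
$$\operatorname{cost}(S')\le\Pi+w(S')+\sum_x\omega_x\operatorname{dist}(\tilde x,S')^z. \tag{4}$$

**Proposition 8.** For some shift there is a solution $T$ with
$$\Pi+w(T)+\sum_x\omega_x\,\hat d(\tilde x,T)^z\le(1+O(\delta))\,\mathrm{OPT}.$$

*Proof.* Fix an optimal solution $S$. Let $S(p)$ be a point of $S$ nearest to $p$, and put $\beta_x=\|x-S(x)\|$. We construct a random $T$ and bound the expectation of the left side.

*Construction.* Let $Z=\{f\in L:(f,S(f))\text{ is bad}\}$. Pad $S$ with dummy elements to size $k$, and put $L_s=\{f\in L:S(f)=s\}$ for each element $s$.

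Since $|L|\le k$, the number of elements with $L_s=\emptyset$ is at least $\sum_{s:L_s\neq\emptyset}(|L_s|-1)$. So we can give each $s$ with $L_s\ne\emptyset$ a set $G_s$ of $|L_s|-1$ such elements, with the sets $G_s$ pairwise disjoint. This choice does not depend on the shift.

For each $s$ with $L_s\neq\emptyset$:

- if $L_s\subseteq Z$, delete $s$ and all of $G_s$;
- otherwise, delete a uniformly random subset of $G_s$ of size $|L_s\cap Z|$.

Let $T$ consist of $Z$ and the remaining non-dummy elements. Exactly $|Z|$ elements were deleted, so $|T|\le k$. The construction has three further properties.

(a) For each $f\in L$ there is $t\in T\cap\{f,S(f)\}$ with $(f,t)$ good. If $f\in Z$, take $t=f$. Otherwise $S(f)$ was not deleted, and we take $t=S(f)$.

(b) Each element is deleted with probability at most $4d\delta$. For $s$ with $L_s\ne\emptyset$ this follows from (1). For an element of $G_s$, the probability is at most $\mathbb E|L_s\cap Z|/(|L_s|-1)\le4d\delta$.

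(c) $\mathbb E[\Pi+w(T)]\le w(S)+O(\delta)\mathrm{OPT}$, by (1) and Lemma 4.

*A bound that always holds.* Let $f=L(x)$ and take $t$ from (a). The pairs $(\tilde x,f)$ and $(f,t)$ are good. Moreover $\|\tilde x-f\|\le\alpha_x$ and $\|f-t\|\le\alpha_x+\beta_x$. By Lemma 6, either $\tilde x\in T$ or $R(\tilde x)$ has side less than $2\alpha_x+\beta_x$. By (2),
$$\hat d(\tilde x,T)\le c_1(2\alpha_x+\beta_x). \tag{5}$$

*Exceptional clients.* Call $x$ *exceptional* if $(x,L(x))$ is bad, or $(x,S(x))$ is bad, or $S(x)\notin T$. By (1) and (b), this has probability $O(\delta)$. By (5), the expected total contribution of exceptional clients is
$$O(\delta)\sum_x(\alpha_x^z+\beta_x^z)=O(\delta)\mathrm{OPT}.$$

*Other clients.* A non-exceptional client with $\beta_x=0$ lies in $T$ and contributes nothing. So fix a client $x$ with $\beta_x>0$. By integrality, $\beta_x\ge1$.

Let $I$ be the set of powers of two in the interval $(\beta_x/c_1,\beta_x)$. It has size $O(1)$ and does not depend on the shift. For $r\in I$, let $j_r$ be the precision of the cell of side $r$ containing $x$. Define
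$$\xi_x=\delta+\sum_{r\in I}2^{-3j_r/2}=O(1).$$

Suppose $x$ is not exceptional and $x\notin T$. Then $\tilde x=x$, $\omega_x=1$ and $\operatorname{dist}(x,T)\le\beta_x$. By Lemma 6, the side $r$ of $R(x)$ is less than $\beta_x$. If $r\le\beta_x/c_1$, we use (2). Otherwise $r\in I$ and we use (3). In both cases $\hat d(x,T)\le(1+c_1\xi_x)\beta_x$. So $x$ contributes at most $(1+O(\xi_x))\beta_x^z$.

It remains to show that $\mathbb E\,\xi_x=O(\delta)$. We claim that, for $r\in I$ and $0\le j\le h$,
$$\Pr[j_r=j]=O(2^{j-h}).$$
This is trivial if $2^{h-j}\le c_1$. Otherwise $j<h$, and $\ell=2^{h-j}r$ lies in $[1,\Delta']$.

Let $R$ be the cell of side $r$ containing $x$. If $j_r=j$, then $aR\not\subseteq R^{(h-j)}$. Hence the two integer points $x\pm\lceil ar\rceil(1,\dots,1)$ lie in different cells of side $\ell$. Since $r>1/c_1$, we have $\lceil ar\rceil=O(r)$. Lemma 5 bounds the probability by $O(r/\ell+\delta)=O(2^{j-h})$, which proves the claim. Therefore
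$$\mathbb E\,2^{-3j_r/2}\le\sum_{j\ge0}O(2^{j-h})\,2^{-3j/2}=O(\delta).$$

Adding all contributions gives expectation at most $w(S)+\sum_x\beta_x^z+O(\delta)\mathrm{OPT}$, as required. ∎

## 5. A cell has few possible interfaces

A link $(R,B)$ *crosses* a cell $Q$ if exactly one of $R,B$ is contained in $Q$. The other is then disjoint from $Q$, because $R\cap B=\emptyset$.

The *interface* $W_T(Q)$ consists of all cells $B$ such that some link $(R,B)$ crosses $Q$, together with $Q$ itself if $Q\cap T\ne\emptyset$.

**Proposition 9.** For every cell $Q$ we can list, in time $2^{O(1/\delta^{d-1})}$, a family $\mathcal W(Q)$ of $2^{O(1/\delta^{d-1})}$ sets of cells that contains $W_T(Q)$ for every solution $T$.

*Proof.* Let $\ell=\ell(Q)$. Let $(R,B)$ cross $Q$, and let $R$ have side $r$ and precision $j$. Write $r=2^{i-h}\ell$, and call $i$ the *class* of the link.

The cell $R^{(h+1-j)}$ contains both $R$ and $B$, so it strictly contains $Q$. Thus $2^{h+1-j}r\ge2\ell$, which means $i\ge j$. Also, $Q$ contains a cell of side at least $4^{-j}r$, so $i\le h+2j$. Putting $u_i=\min(i,h)$, we obtain
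$$0\le i\le3h,\qquad j\le u_i .$$

Let $\mathcal R_i$ be the set of all cells $R'$ of side $2^{i-h}\ell$ such that $aR'$ meets both $Q$ and its complement. Then $R\in\mathcal R_i$. These cells lie within distance $O(r)$ of the boundary of $Q$, so
$$|\mathcal R_i|=O\bigl(1+(\ell/r)^{d-1}\bigr)=O\bigl(2^{(h-u_i)(d-1)}\bigr).$$
By Lemma 7 and $j\le u_i$, each of them contributes $O(2^{3u_i(d-1)/4})$ crossing links. So, for a suitable constant $c_2\ge1$, the number of crossing links of class $i$ is at most
$$m_i=\bigl\lceil c_2\,2^{(h-u_i/4)(d-1)}\bigr\rceil .$$

Let $U_i$ be the set of cells that have side between $4^{-u_i}r$ and $r$ and lie in $aR'$ for some $R'\in\mathcal R_i$. This set does not depend on $T$. It contains $B$ for every crossing link $(R,B)$ of class $i$. Its size is $O(4^{du_i}|\mathcal R_i|)=O(4^{du_i}m_i)$.

Let $\mathcal W(Q)$ consist of all sets obtained by choosing at most $m_i$ cells from each $U_i$ and optionally adding $Q$. This family contains every $W_T(Q)$.

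For $K\ge1$, a set of size at most $Km$ has at most $(eK)^m$ subsets of size at most $m$. So the logarithm of the number of choices is at most
$$1+\sum_{i=0}^{3h}O\bigl((u_i+1)m_i\bigr)\le O(2^{h(d-1)})\Bigl(\sum_{u\ge0}(u+1)2^{-u/4}+2h(h+1)2^{-h/4}\Bigr)=O(1/\delta^{d-1}).$$
Here we used $d\ge2$. Direct enumeration gives the time bound. ∎

## 6. The dynamic program

### 6.1 The tree

Fix a shift. A cell is *branching* if at least two of its $2^d$ half-size subcells meet $P$. Let $\mathcal T$ be the tree, ordered by inclusion, with the following nodes:

- all cells $Q$ meeting $P$ such that one of $Q,Q^{(1)},\dots,Q^{(2h+1)}$ is branching;
- the singletons $\{p\}$ for $p\in P$, which are the leaves.

The root is the smallest cell containing $P$. A branching node has at most $2^d$ children, and any other internal node has one child.

There are fewer than $n$ branching cells. Below the root, the non-branching cells that meet $P$ form $O(n)$ chains, and $\mathcal T$ keeps at most the top $2h+1$ cells of each. So $\mathcal T$ has $O(nh)$ nodes.

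The compressed quadtree of points with $O(\log n)$-bit integer coordinates can be built in $O(n)$ time [Ch2]. One radix-sorts the bit-interleaved coordinates and scans the sorted list with a stack. Hence $\mathcal T$ can be built in $O(nh)$ time.

*Both cells of every link are nodes of $\mathcal T$.* Indeed, $R$ and $B$ are disjoint and both meet $P$, so the smallest cell containing both is branching. That cell lies in $R^{(h+1-j)}$, where $j=j(R)$. It is therefore at most $(h+1-j)+2j\le2h+1$ levels above each of them.

### 6.2 Labelings

A *labeling* gives each node $Q$ a set $W(Q)\in\mathcal W(Q)$ and a bit $b(Q)$. For a leaf $Q=\{p\}$, the allowed sets are $\emptyset$ and, if $p\in F$, also $\{Q\}$. In the latter case $p$ is *open*.

Each member of $W(Q)$ is claimed to contain an open facility. The value $b(Q)=1$ means that no proper ancestor of $Q$ has paid for the clients in $Q$.

A labeling is *valid* if it satisfies the following rules. Rules 1–3 apply to every internal node $Q$.

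1. If $B\in W(Q)$ and $B\subseteq Q$, then there are a child $Q'$ and a member $B'\in W(Q')$ with $B'\subseteq B\cap Q'$.
2. If $Q'$ is a child, $B\in W(Q')$ and $B\not\subseteq Q'$, then either $B\in W(Q)$, or some child $Q''$ has $B\in W(Q'')$ and $B\subseteq Q''$.
3. Either all children have bit $b(Q)$, or $b(Q)=1$ and all children have bit $0$. In the second case $Q$ *pays*.
4. The root has bit $1$ and contains every member of its set. A leaf with bit $1$ that contains some $\tilde x$ is open.

The *count* of a labeling is the number of open facilities. Its *value* is their total opening cost plus
$$\sum_{Q\text{ pays}}\ \sum_{x:\,\tilde x\in Q}\omega_x\min_{B\in W(Q)}\operatorname{far}(Q[\tilde x],B)^z,$$
where $\min\emptyset=\infty$.

**Lemma 10.**

(i) The open set $S'$ of a valid labeling of finite value $V$ satisfies $w(S')+\sum_x\omega_x\operatorname{dist}(\tilde x,S')^z\le V$.

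(ii) For every solution $T$, there is a valid labeling of count $|T|$ and value at most $w(T)+\sum_x\omega_x\hat d(\tilde x,T)^z$.

*Proof.* (i) By Rule 1 and induction from the leaves, every $B\in W(Q)$ with $B\subseteq Q$ contains an open facility. By Rules 4 and 2 and induction from the root, the same holds for every $B\in W(Q)$.

By Rules 3 and 4, each $\tilde x$ is either at an open facility or inside a paying node. In the second case its term in the value is at least $\omega_x\operatorname{dist}(\tilde x,S')^z$.

(ii) Open exactly $T$, and use $W_T(Q)$ at internal nodes. Set $b(Q)=0$ exactly when $Q$ is strictly contained in a terminal cell.

For Rule 1, suppose first that $B=Q$. Then $Q$ meets $T$, so some child $Q'$ does, and we take $B'=Q'$. Otherwise $B\subsetneq Q$ comes from a link $(R,B)$ with $R$ outside $Q$. Since $B$ is a node, it lies in a child $Q'$. The link crosses $Q'$, and we take $B'=B$.

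For Rule 2, $B$ comes from a link $(R,B)$ with $R\subseteq Q'$. If $B\not\subseteq Q$, the link crosses $Q$. Otherwise $B$ is a node strictly inside $Q$. It then lies in another child $Q''$, which the link crosses.

Terminal cells are disjoint nodes, and they cover exactly the points of $P\setminus T$. All cells of links are nodes, so they lie in the root. This gives Rules 3 and 4, and the paying nodes are exactly the terminal cells.

Finally, $W_T(R)\supseteq\mathcal B(R)$ for every terminal $R$. This gives the bound on the value. ∎

### 6.3 Enforcing the count

The next lemma uses tree contraction in the style of [Fr]. It approximates costs but never rounds counts.

**Lemma 11.** Consider a tree with $\nu$ nodes and bounded degree, in which each edge has at most $M$ possible labels. Each node has a table that maps the labels of its incident edges to a count in $\{0,1\}$ and a cost in $\{0,\infty\}\cup[1/\Gamma,\Gamma]$. Put $\Lambda=2+\log_2(\nu\Gamma)$.

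Among labelings of total count at most $k$, we can find one whose total cost is within a factor $1+\delta$ of the minimum, or report that none has finite cost. The time is $(M/\delta)^{O(1)}\nu(\log\Lambda)^{O(1)}$.

*Proof.* We maintain a partition of the tree into connected *pieces*, initially single nodes. Contracting the pieces gives a tree. In each round, take a maximal matching among its edges that have an endpoint of degree at most $2$, and merge the matched pieces.

Such merges do not increase the maximum degree. At least half the vertices of a tree have degree at most $2$, so each round removes a constant fraction of the pieces. Thus at most $\theta^t\nu$ pieces remain after round $t$, for a constant $\theta<1$. We stop when one piece remains.

For each piece and each labeling of its $O(1)$ boundary edges, we keep a list of pairs (count, cost), sorted by cost. Each pair has finite cost and is attained by a labeling of the piece with that boundary, recorded by back pointers.

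Put $\gamma_t=\delta/(10t^2)$. The invariant after round $t$ is as follows. For every finite-cost labeling of a piece, the corresponding list has an entry with no larger count and with cost at most $\prod_{s\le t}(1+\gamma_s)^2$ times as large. This product is at most $1+\delta$, so the last list yields the answer.

*Merging in round $t$.* Write $\gamma=\gamma_t$. Fix the boundary labels of the merged piece, and try every label of the joining edge. Each choice selects two lists.

For each entry $(\kappa,c)$ of either list and each $i\in\{0,\dots,1/\gamma\}$, find the entry of least count in the other list among those of cost at most $i\gamma c$. If it exists, the sum of the two entries is a *candidate*.

Consider entries $(\kappa,c)$ and $(\kappa',c')$ of the two lists, with $c'\le c$. The least $i$ with $i\gamma c\ge c'$ gives a candidate of count at most $\kappa+\kappa'$ and cost at most $(1+\gamma)(c+c')$.

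*Thinning.* Sort the candidates by cost. Repeatedly take the least remaining cost $c$, remove all candidates of cost at most $(1+\gamma)c$, and keep one of them with least count. Finally, discard dominated entries. This loses one more factor $1+\gamma$, so the invariant holds.

*Time.* A list has $O(\Lambda/\gamma_t)$ entries after round $t$. Its counts are distinct, so its length is also at most one plus the size of its piece. The pieces are disjoint, so the total length of all lists used in round $t$ is at most
$$M^{O(1)}\cdot O\bigl(\nu\min(1,\theta^t\Lambda/\gamma_t)\bigr).$$
Each entry produces $M^{O(1)}\cdot O(1/\gamma_t)$ candidates. Searching and sorting cost $O(\log(M\Lambda/\gamma_t))$ per candidate. The total time is therefore
$$(M/\delta)^{O(1)}\,\nu\log\Lambda\sum_{t\ge1}t^{O(1)}\min(1,\theta^t\Lambda)=(M/\delta)^{O(1)}\nu(\log\Lambda)^{O(1)}.\qquad∎$$

### 6.4 Proof of Theorem 1

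Apply Lemmas 3 and 4 once. For each of the $D$ shifts, compute $\tilde x$, $\omega_x$, $\Pi$ and $\mathcal T$.

Add a dummy parent above the root, and regard the label of each node as the label of its parent edge. Every rule, and every term of the value and count, now depends only on the edges at one node. Give cost $\infty$ to violations. By Proposition 9, each edge has at most $M=2^{O(1/\delta^{d-1})}$ labels.

To evaluate payments at $Q$, we need only the total client weight in each subcell of side $\delta\,\ell(Q)$. Precompute the weights of all subtrees. Then walk down from $Q$, stopping at nodes that fit in one such subcell. This takes $\delta^{-O(1)}$ time per node. So all tables can be filled in time $2^{O(1/\delta^{d-1})}n$.

Since $\delta=\Omega(1/n)$, all cells involved have $O(\log n)$-bit descriptions. All finite nonzero costs lie in $[1/\Gamma,\Gamma]$ for some $\Gamma=n^{O(1)}$.

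Run Lemma 11 for every shift. Return the open set for the shift that minimizes $\Pi$ plus the value found. This set has at most $k$ facilities. By (4), Lemma 10 and Proposition 8, its cost is at most
$$(1+\delta)(1+O(\delta))\,\mathrm{OPT}\le(1+\varepsilon/2)\,\mathrm{OPT}.$$
By Lemma 3, this gives a $(1+\varepsilon)$-approximation for the original instance.

The total time is $O(n\log n)+A\,n(\log\log n)^c$, where $A=2^{O(1/\varepsilon^{d-1})}$ and $c$ is a constant. Finally,
$$A(\log\log n)^c\le A^2+(\log\log n)^{2c}\le 2^{O(1/\varepsilon^{d-1})}+O(\log n).\qquad∎$$

## 7. Normalization: proof of Lemma 3

Sort the points by each coordinate. A *gap* is a difference between consecutive values in one of these lists. For $t\ge0$, cut each list at all gaps larger than $t$. A *block* is a maximal set of points that stay together in all $d$ lists. Points in different blocks are more than $t$ apart, and each block has diameter at most $\sqrt d\,nt$.

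Call $t$ *feasible* if at most $k$ blocks contain clients and each of these contains a facility of opening cost at most $t^z$. Feasibility is monotone in $t$, and radix sort tests it in $O(n)$ time. The least feasible value $t^*$ is $0$, a gap, or some $w(f)^{1/z}$. Binary search therefore finds it in $O(n\log n)$ time.

The value $\mathrm{OPT}^{1/z}$ is feasible, since each client then shares a block with its optimal center. Conversely, opening one cheapest facility in each block that contains clients, for $t=t^*$, costs at most $n^{O(1)}(t^*)^z$. If $t^*=0$, we are done. Otherwise scale distances, and opening costs accordingly, so that $t^*=n^3$. Then
$$n^3\le\mathrm{OPT}^{1/z}\le U$$
for a known $U=n^{O(1)}$.

Delete the facilities with $w(f)>U^z$. Shrink every gap larger than $3U$ to $3U$. No distance grows, and any distance that changes remains at least $3U$. So every solution whose new cost is below $(3U)^z$ has the same cost as before. In particular, $\mathrm{OPT}$ is unchanged.

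After a translation, all coordinates lie in $[0,3nU]$. Round coordinates and opening costs up to integers by binary search, in $O(n\log n)$ total time.

For any $S$, the number $\operatorname{cost}(S)^{1/z}$ is the $\ell_z$-norm of a vector with at most $n$ entries, namely the $\operatorname{dist}(x,S)$ and the $w(f)^{1/z}$. Rounding changes each entry by $O(1)$. It therefore changes $\operatorname{cost}(S)^{1/z}$ by $O(n)=O(n^{-2})\,\mathrm{OPT}^{1/z}$.

Since $\varepsilon\ge1/n$ and $n$ is large, a $(1+\varepsilon/2)$-approximation after rounding has cost at most $(1+\varepsilon)\mathrm{OPT}<(3U)^z$ before rounding. It has the same cost before shrinking. The rounded optimum is at least $n$. Finally, keep only a cheapest facility at each location. ∎

## 8. A constant-factor approximation: proof of Lemma 4

In this section all distances, written $|p-q|$, are in $\ell_\infty$. This affects only constants. Let $\operatorname{Ball}(p,r)$ denote the open ball, and let $S$ be an optimal solution.

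The *scales* are $\frac14,1,4,\dots,\Delta$. Cells now belong to the unshifted grids with these sides, and $Q_\ell(p)$ is the cell of side $\ell$ containing $p$. For each scale, radix sort gives in $O(n)$ time the cells $Q$ meeting $P$, their client counts, and pointers to their parents, their subcells, and the other such cells in $9Q$. This takes $O(n\log n)$ time in total.

Whenever a point is selected, we record it in its $O(\log n)$ cells. For any $p\in P$, we can then find a selected point at distance at most $8$ times the minimum in $O(\log n)$ time. To do so, take the least $\ell$ for which $3Q_\ell(p)$ contains a selected point.

### Step 1: opening costs

For $f\in F$, let $n_\ell(f)$ be the number of clients in $3Q_\ell(f)$. Let $r_f$ be the least scale $\ell\ge1$ with $n_\ell(f)\ell^z\ge w(f)$. The scale $\Delta$ qualifies, so $r_f$ exists.

Process the facilities by nondecreasing $r_f$. Add $f$ to a set $A$ unless $9Q_{r_f}(f)$ already meets $A$. After $f$ is processed, $A$ has a point within $5r_f$ of $f$. If $f$ is added, all earlier points of $A$ are more than $4r_f$ away from it.

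Put $\rho_x=\min_f\max(r_f,|x-f|)$. Then $\operatorname{dist}(x,A)\le6\rho_x$.

Consider the clients served by some $s\in S$. If $r_s=1$ or $|x-s|\ge r_s/4$, then $\rho_x\le\max(1,4|x-s|)$. The remaining clients lie in $3Q_{r_s/4}(s)$ and have $\rho_x\le r_s$. By minimality of $r_s$, their values $\rho_x^z$ sum to at most $4^zw(s)$. Thus
$$\sum_x\rho_x^z=O(\mathrm{OPT}+n)=O(\mathrm{OPT}).$$

The cubes $3Q_{r_f}(f)$ for $f\in A$ are pairwise disjoint, because each lies in $\operatorname{Ball}(f,2r_f)$. Every client $x$ in the cube of $f$ has $\rho_x>r_f/4$. Otherwise the facility attaining $\rho_x$ was processed before $f$, and $A$ already had a point within $\frac54r_f+\frac14r_f+2r_f<4r_f$ of $f$. Hence
$$w(A)\le\sum_{f\in A}n_{r_f}(f)\,r_f^z\le4^z\sum_x\rho_x^z=O(\mathrm{OPT}).$$

Move each client to an approximately nearest point of $A$, and call the resulting multiset $Y$. The $z$-th powers of the movements sum to $O(\mathrm{OPT})$, so
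$$\Phi:=\sum_{y\in Y}\operatorname{dist}(y,S)^z=O(\mathrm{OPT}).$$

It now suffices to find a set $L$ of at most $k$ points of $Y$ with $\sum_{y}\operatorname{dist}(y,L)^z=O(\Phi)$. Indeed, then $w(L)\le w(A)$, and we assign each client to an approximately nearest point of $L$.

### Step 2: choosing $k$ centers

The *mass* $m(\cdot)$ of a region is the number of points of $Y$ in it. The *value* of a cell is $v(Q)=m(Q)\ell(Q)^z$. The *neighbors* of $Q$ are the cells of the same side in $3Q$. Put $K=4^{d+z}$. A cell $Q$ of positive mass is:

- *free* if $5Q$ contains no point of the current set $L$;
- *dominant* if all its neighbors have mass at most $Km(Q)$.

Cells of side $\frac14$ and positive mass are dominant, since all points are integral.

*A free cell $Q$ of maximum value is dominant.* Otherwise some neighbor has mass above $Km(Q)$. The heaviest of that neighbor's $4^d$ subcells, $Q'$, has $v(Q')>v(Q)$. It is free because $5Q'\subseteq5Q$. This is a contradiction.

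*Descent.* Let $Q$ be dominant with side $\ell>\frac14$, and let $Q'$ be its heaviest subcell of side $\ell/4$. If $Q'$ is dominant, move to $Q'$. Otherwise move to a neighbor $Q''$ of $Q'$ with $m(Q'')>Km(Q')\ge m(Q)$. Each neighbor of $Q''$ lies in a neighbor of $Q$, so it has mass at most $Km(Q)\le Km(Q'')$. Thus $Q''$ is dominant.

In both cases the new cell is dominant and has mass at least $4^{-d}m(Q)$. All its points are within $\ell/4$ of $Q$.

*Algorithm.* Start with $L=\emptyset$. While $|L|<k$ and a free cell exists, take a free cell of maximum value and descend to side $\frac14$. Add the unique location of $Y$ in the last cell to $L$.

The numbers $4^zv(Q)$ are integers of size $n^{O(1)}$, so we radix-sort all cells once and scan them in order. Each descent, and each update of the free cells, takes $O(\log n)$ time. The total is $O(n\log n)$.

*Analysis.* If no free cell remains, then every $y\in Y$ is within distance less than $\frac34$ of $L$. It therefore lies in $L$, and we are done.

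Otherwise $|L|=k$. Let $\lambda$ be the largest value of a cell that is free at the end. Every descent started at a cell of value at least $\lambda$.

Fix $c\in L$. Let $Q_0,Q_1,\dots$ be its descent, with sides $\ell_0,\ell_1,\dots$. Put $\ell_c=\ell_0$ and $V_c(r)=m(\operatorname{Ball}(c,r))\,r^z$. The point $c$ is within $\ell_i/3$ of $Q_i$. So all earlier centers are more than $\ell_c$ away from $c$, and
$$\operatorname{Ball}(c,\ell_i/2)\subseteq3Q_i,\qquad Q_i\subseteq\operatorname{Ball}(c,2\ell_i).$$
Each step loses at most a factor $4^d$ in mass, and the mass of the last cell sits at $c$. Hence $m(\operatorname{Ball}(c,\ell_i/16))\ge4^{-3d}m(Q_i)$. It follows that
$$V_c(\ell_c/2)=\Omega(\lambda),\qquad V_c(r/2)=\Omega(V_c(r))\quad\text{for }0<r\le\ell_c/2. \tag{6}$$
For the second statement, take the last $i$ with $r\le\ell_i/2$. Dominance gives $m(\operatorname{Ball}(c,r))\le3^dKm(Q_i)$. Either $Q_i$ is the last cell or $r/2>\ell_i/16$. In both cases $m(\operatorname{Ball}(c,r/2))=\Omega(m(Q_i))$.

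Let $e_c=\operatorname{dist}(c,L\setminus\{c\})$, which is $\infty$ if $k=1$. Put $\tau_c=\min(\ell_c,e_c)/4$. The balls $\operatorname{Ball}(c,\tau_c)$ are pairwise disjoint. We claim that
$$V_c(\tau_c/2)=\Omega(\lambda). \tag{7}$$
If $e_c\ge\ell_c/6$, this follows from (6). Otherwise the center $c'$ nearest to $c$ was chosen after $c$, so $\ell_{c'}<e_c$. The starting cell of $c'$ then lies in $\operatorname{Ball}(c,3e_c)$, which gives $V_c(3e_c)\ge\lambda$. Since $3e_c\le\ell_c/2$, (6) yields (7).

For $s\in S$, put $t_s=\operatorname{dist}(s,L)$ and $E_s=m(\operatorname{Ball}(s,t_s/2))\,t_s^z$. Suppose $s$ is the point of $S$ nearest to $y\in Y$. If $|y-s|\ge t_s/2$, then $\operatorname{dist}(y,L)\le3|y-s|$. Otherwise $\operatorname{dist}(y,L)\le2t_s$. Therefore
$$\sum_y\operatorname{dist}(y,L)^z=O\Bigl(\Phi+\sum_{s\in S}E_s\Bigr).$$

*Every $s$ has $E_s=O(\lambda)$.* Points of $Y$ in $\operatorname{Ball}(s,t_s/2)$ are at distance at least $\max(1,t_s/2)$ from $L$. Let $\ell$ be the largest scale with $3\ell\le\max(1,t_s/2)$. Then $\ell>t_s/24$. So these points lie in $O(1)$ cells of side $\ell$. Each of these cells is free at the end, and so has value at most $\lambda$.

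Now let $\Phi_c$ be the contribution to $\Phi$ of the points in $\operatorname{Ball}(c,\tau_c)$. By disjointness, $\sum_c\Phi_c\le\Phi$. There are two cases.

- **The ball contains no point of $S$.** Call $c$ *unmatched*. Then $\Phi_c\ge V_c(\tau_c/2)=\Omega(\lambda)$, by (7).
- **The ball contains a point of $S$.** *Match* $c$ to a nearest $s\in S$, at distance $t<\tau_c$. If $t=0$, then $E_s=0$. Otherwise, $t_s\le t$ and (6) give $E_s\le V_c(2t)=O(V_c(t/2))=O(\Phi_c)$. The last step holds because all points of $\operatorname{Ball}(c,t/2)$ are at least $t/2$ away from $S$.

Different centers are matched to different points of $S$. Since $|S|\le k=|L|$, there are at most as many unmatched $s$ as unmatched $c$. Each unmatched $s$ has $E_s=O(\lambda)$, and each unmatched $c$ has $\Phi_c=\Omega(\lambda)$. Hence $\sum_sE_s=O(\Phi)$. ∎

## 9. Unrestricted centers: proof of Corollary 2

We construct a small set of candidate centers, as Matoušek [M] does for $k$-means.

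A well-separated pair decomposition [CK] gives, in $O(n\log n)$ time, $O(n)$ ordered pairs of clients with the following property. For any two distinct client locations $p,q$, some listed pair $(p',q')$ has $\|p-p'\|\le\|p-q\|/4$ and $\|q-q'\|\le\|p-q\|/4$.

Let $F$ contain all clients. For each listed pair, with $\rho=\|p'-q'\|$, add a grid of spacing $\varepsilon^2\rho$ covering the ball of radius $3\rho$ around $p'$. Then $|F|=O(\varepsilon^{-2d}n)$.

Let $c$ be an optimal center with a nonempty cluster. Let $p$ be the nearest client in that cluster, at distance $r$.

Suppose every client $q$ of the cluster has $\|q-p\|\le r$ or $\|q-c\|\ge r/\varepsilon$. Then replacing $c$ by $p$ increases each distance by a factor of at most $1+\varepsilon$.

Otherwise some $q$ has $r<\|p-q\|<2r/\varepsilon$. The pair listed for $(p,q)$ satisfies $\|c-p'\|\le3\rho$ and $\rho\le3r/\varepsilon$. So $F$ has a point within $O(\varepsilon r)$ of $c$. Replacing $c$ by that point increases each distance by a factor of $1+O(\varepsilon)$.

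Thus $F$ contains a $(1+O(\varepsilon))$-approximate solution. Apply Theorem 1 and rescale $\varepsilon$. ∎
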